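\documentclass{amsart}
\usepackage{amsmath,amssymb}

\providecommand{\Ext}{\mathop{\rm Ext}\nolimits}
\providecommand{\End}{\mathop{\rm End}\nolimits}
\providecommand{\IC}{\mathop{\rm IC}\nolimits}

\newtheorem{Lemma}      {Lemma}[section]
\newtheorem{Theorem}    [Lemma]{Theorem}
\newtheorem{Corollary}  [Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}

\title[Self-extensions for Hecke algebras of finite Coxeter groups]
{Jucys-Murphy elements and self-extensions of simple modules for Hecke algebras of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20C08, 20F36, 20C20, 32S60}
\keywords{Kleshchev-Martin conjecture, Jucys-Murphy elements, rigid local system}

\begin{abstract}
Let $W$ be a finite Coxeter group and let $H$ be its Iwahori-Hecke algebra, with arbitrary non-zero parameters, over an algebraically closed field of characteristic $0$. We prove that no simple $H$-module has a non-split self-extension, unless one of the parameters is $-1$. This extends the Kleshchev-Martin theorem from types $A$ and $B$ to all finite Coxeter groups. It follows from a statement which holds for all values of the parameters: a self-extension of a simple $H$-module, regarded as a module for the Artin group, splits as soon as it splits over each standard generator. So the local systems defined by simple $H$-modules are cohomologically rigid.

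The same results hold in every characteristic that is large compared with $W$. In type $D$ we prove the absence of self-extensions in all characteristics other than $2$. As an application, we rule out self-extensions of principal series modules for finite groups of Lie type at large primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system and let $F$ be an algebraically closed field. The Artin group $B$ of $W$ is generated by elements $\sigma_s$, for $s\in S$, subject to the braid relations alone. Choose non-zero scalars $q_s\in F$, with $q_s=q_t$ whenever $s$ and $t$ are conjugate in $W$. The Iwahori-Hecke algebra $H$ is the quotient of $FB$ by the relations
$$
(\sigma_s-q_s)(\sigma_s+1)=0,\quad\mbox{for $s\in S$,}
$$
and the image of $\sigma_s$ in $H$ is written $T_s$. (Our reference for these algebras is \cite{GeckPfeiffer}.) When all $q_s=1$, this is the group algebra $FW$. Other values of the parameters give the endomorphism rings of permutation modules for finite groups of Lie type.

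One of the first questions to ask about $H$ is whether $\Ext^1_H(D,D)$ can be non-zero for a simple module $D$. Kleshchev and Martin conjectured in the late 1980s that this never happens for the group algebra of the symmetric group $\Sigma_n$ in odd characteristic. Special cases were settled by Kleshchev and Sheth \cite{KleshchevSheth} and by Geranios, Kleshchev and Morotti \cite{GKM}, and Morotti \cite{Morotti} restricted the shape of a minimal counterexample. The conjecture has now been proved by B\"ohmler and Marczinzik \cite{BoehmlerMarczinzik}. Brundan, Savage and Webster \cite{BSW} extended their argument to cyclotomic KLR algebras of affine type $A$, in quantum characteristic at least $3$ and with multiplicity-free highest weight. This essentially disposes of the Hecke algebras of types $A$ and $B$ with no parameter equal to $-1$.

These proofs depend on the branching rules for a tower of algebras, and on the crystal which governs them. Nothing of this kind is available for the exceptional groups, and we know of no earlier general result in types $D$, $E$, $F$ or $H$. Our first theorem answers the question in characteristic $0$, for every finite Coxeter group and every choice of parameters.

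\begin{Theorem}\label{T:KM}
Suppose that $F$ has characteristic $0$. Then $\Ext^1_H(D,D)=0$ for every simple $H$-module $D$ if and only if $q_s\ne-1$ for all $s\in S$.
\end{Theorem}

We deduce this from the following result, in which no value of the parameters is excluded.

\begin{Theorem}\label{T:main}
Suppose that $F$ has characteristic $0$. Let $D$ be a simple $H$-module and let
$$
0\rightarrow D\rightarrow E\rightarrow D\rightarrow 0
$$
be an exact sequence of $FB$-modules. If the sequence splits over the cyclic group $\langle\sigma_s\rangle$, for each $s\in S$, then it splits over $B$.
\end{Theorem}

So $D$ has no non-trivial first order deformation that preserves the conjugacy class of each $\sigma_s$. In the language of Katz \cite{Katz}, the local system defined by $D$ is cohomologically rigid.

Theorem \ref{T:main} also gives information at the parameter $-1$, where self-extensions do exist. If $q_s=-1$ then $(T_s+1)^2=0$, and we may form the homology
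$$
N_s(D):=\ker(T_s+1)/\operatorname{im}(T_s+1)
$$
of $T_s+1$ on $D$. This is a module for the centralizer $C_s$ of $T_s$ in $H$.

\begin{Theorem}\label{T:minus}
Suppose that $F$ has characteristic $0$. Let $S_0$ be a set of representatives, up to conjugacy in $W$, for those $s\in S$ with $q_s=-1$. Then for each simple $H$-module $D$ there is an injective linear map
$$
\Ext^1_H(D,D)\rightarrow\bigoplus_{s\in S_0}\End_{C_s}(N_s(D)).
$$
\end{Theorem}

For example, let $W=\Sigma_4$ and $q=-1$. In any characteristic, $H$ has a simple module $D$ given by
\begin{equation}\label{E:example}
T_1=T_3=\begin{pmatrix}-1&1\\0&-1\end{pmatrix},\qquad
T_2=\begin{pmatrix}-1&0\\-1&-1\end{pmatrix}.
\end{equation}
Here $N_s(D)=0$. So $D$ has no non-split self-extension in characteristic $0$. Now let $F$ have characteristic $2$, so that $H=F\Sigma_4$. Adjoin $\epsilon$ with $\epsilon^2=0$, keep $T_1$ and $T_2$, and replace $T_3$ by $T_1+\epsilon$. The new matrix is an involution that commutes with $T_1$. Its product with $T_2$ has trace and determinant $1$, and hence order $3$. We obtain a self-extension of $D$, which is non-split because $T_1$ and $T_3$ act differently on it. It does split over each transposition, as transpositions act freely on $D$. Thus Theorems \ref{T:main} and \ref{T:minus} fail in characteristic $2$.

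Theorem \ref{T:KM} can fail in any odd characteristic $p$. For, let $W$ be dihedral of order $8p$, let all $q_s=1$, and let $\chi$ be a character of order $4$ of the rotation subgroup $C$. Then $D=\chi{\uparrow^W}$ is simple, and $\Ext^1_{FW}(D,D)$ contains $\Ext^1_{FC}(\chi,\chi)\ne0$. We have two positive results in characteristic $p$.

\begin{Theorem}\label{T:large}
There is an integer $p(W)$, depending only on $W$, such that Theorems \ref{T:KM}, \ref{T:main} and \ref{T:minus} remain true when $F$ has characteristic greater than $p(W)$.
\end{Theorem}

\begin{Theorem}\label{T:typeD}
Let $W$ have type $D_n$, with parameter $q\ne-1$, and let $F$ have characteristic different from $2$. Then $\Ext^1_H(D,D)=0$ for every simple $H$-module $D$.
\end{Theorem}

We have no explicit value for $p(W)$, and the exceptional groups in small characteristic remain open. Corollary \ref{C:Lie} applies Theorem \ref{T:large} to finite groups of Lie type.

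The proofs in \cite{BoehmlerMarczinzik} and \cite{BSW} follow the action of symmetric polynomials in the Jucys-Murphy elements on a self-extension. We work instead with the full twists in a chain of parabolic subgroups of $B$. In type $A$, these are products of Jucys-Murphy elements, up to scalars. Geck and Michel \cite{GeckMichel} showed that the elements which determine the characters of $H$ can be chosen to be roots of products of such twists, and they used this to compute character values. We observe that each such product is the monodromy around an algebraic curve germ in the complement of the reflecting hyperplanes. The decomposition theorem for semisimple perverse sheaves then shows that $E$ splits over it. It follows that the character of $E$ is undeformed, which forces $E$ to split. This argument treats all Coxeter types at once. Theorem \ref{T:typeD} is proved separately, in Section \ref{S:typeD}, by reduction to \cite{BSW}.

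\section{Notation and basic results}

All modules in this paper are finite dimensional left modules. If $w=s_1\cdots s_k$ is a reduced expression in $W$, we set $\sigma_w:=\sigma_{s_1}\cdots\sigma_{s_k}$, and we write $T_w$ for the image of $\sigma_w$ in $H$. For $J\subseteq S$, let $w_J$ be the longest element of the parabolic subgroup $W_J$. The {\em full twist}
$$
z_J:=\sigma_{w_J}^2
$$
commutes with $\sigma_s$, for each $s\in J$. In particular $z_S$ is central in $B$. If $W=\Sigma_n$ and $J(k)$ generates $\Sigma_k$, then $z_{J(k)}z_{J(k-1)}^{-1}$ maps to a scalar multiple of the $k$-th Jucys-Murphy element of $H$.

Let $D$ be a simple $H$-module and let $0\rightarrow D\rightarrow E\rightarrow D\rightarrow0$ be an exact sequence of $FB$-modules. We call $E$ a {\em self-extension} of $D$. The composite $E\rightarrow D\rightarrow E$ is an endomorphism $\epsilon$ with $\epsilon^2=0$, and $E$ is a free $F[\epsilon]$-module of rank $\dim D$. Traces and determinants on $E$ will always be taken over $F[\epsilon]$. The sequence has a class
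$$
\xi_E\in H^1(B,\End_F(D)),
$$
and $E$ splits over a subgroup $\Gamma$ of $B$ if and only if $\xi_E$ restricts to zero on $\Gamma$. In that case $E\cong F[\epsilon]\otimes_FD$ as an $F[\epsilon]\Gamma$-module. So each element of $\Gamma$ has its trace and determinant in $F$.

\begin{Lemma}\label{L:powers}
Suppose that $F$ has characteristic $0$. Let $g,h\in B$ and let $m$ be a non-zero integer. Then $E$ splits over $\langle g\rangle$ if and only if it splits over $\langle hg^mh^{-1}\rangle$.
\begin{proof}
If $u:D\rightarrow E$ is a splitting over $\Gamma$, then $huh^{-1}$ is a splitting over $h\Gamma h^{-1}$. So we may take $h=1$. A splitting over $\langle g\rangle$ is also one over $\langle g^m\rangle$. Conversely, a splitting over $\langle g^m\rangle$ can be averaged over the finitely many cosets of this subgroup in $\langle g\rangle$.
\end{proof}
\end{Lemma}

\begin{Lemma}\label{L:twist}
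Suppose that $F$ has characteristic $0$ and that $E$ splits over $\langle\sigma_s\rangle$, for each $s\in S$. Then $E$ is an $H$-module, and it splits over $\langle z_S\rangle$.
\begin{proof}
The quadratic relation for $\sigma_s$ holds on $D\oplus D$, and so on $E$. This gives the first statement.

By Schur's lemma, $z_S$ acts on $D$ as a scalar $\zeta\ne0$. The endomorphism $z_S-\zeta$ of $E$ then factors through an endomorphism of $D$. So $z_S$ acts on $E$ as $\zeta+c\epsilon$, for some $c\in F$. Its determinant is $\zeta^N+Nc\zeta^{N-1}\epsilon$, where $N=\dim D$. But $z_S$ is a product of elements $\sigma_s$, each of which has determinant in $F$. Therefore $c=0$.
\end{proof}
\end{Lemma}

When $E$ is an $H$-module and $h\in H$, let $\tau_E(h)$ be the coefficient of $\epsilon$ in the trace of $h$ on $E$. Then $\tau_E$ is a {\em trace function}: it is linear and $\tau_E(hh')=\tau_E(h'h)$.

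\begin{Lemma}\label{L:trace}
Suppose that $E$ is an $H$-module and that $\tau_E=0$. Then $E$ splits.
\begin{proof}
Let $A$ be the image of $H$ in $\End_{F[\epsilon]}(E)$. Reduction modulo $\epsilon$ maps $A$ onto $\End_F(D)$, by Burnside's theorem. The kernel is a sub-bimodule of $\epsilon\End_{F[\epsilon]}(E)\cong\End_F(D)$, and this is a simple $\End_F(D)$-bimodule. If the kernel were non-zero, it would contain an element of trace $\epsilon$, contrary to $\tau_E=0$. So $A\cong\End_F(D)$, and every $A$-module is semisimple.
\end{proof}
\end{Lemma}

We need two facts about elements of minimal length in conjugacy classes. The first is due to Geck and Pfeiffer \cite[\S8.2]{GeckPfeiffer}, and holds for any choice of such elements. The second is the existence of `good' elements, due to Geck and Michel \cite{GeckMichel}; see also \cite[\S4.3]{GeckPfeiffer}. He and Nie \cite{HeNie} have given case-free proofs of the underlying results on $W$.

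\begin{Theorem}\label{T:good}
In each conjugacy class $C$ of $W$ we may choose an element $w_C$ of minimal length, so that the following hold.
\begin{enumerate}
\item A trace function on $H$ which vanishes on all $T_{w_C}$ is zero.
\item If $w_C$ has order $m$, then there is a chain $S\supseteq J_1\supseteq\ldots\supseteq J_r$ such that $\sigma_{w_C}^m=z_{J_1}\cdots z_{J_r}$ in $B$.
\end{enumerate}
\end{Theorem}

\section{Self-extensions of simple modules}

In this section we assume Theorem \ref{T:main}, which is proved in Section \ref{S:twists}, and derive its consequences. Let $H_s$ be the $2$-dimensional subalgebra of $H$ generated by $T_s$. A self-extension of $H$-modules splits over $\langle\sigma_s\rangle$ precisely when it splits over $H_s$.

\begin{proof}[Proof of Theorem \ref{T:KM}]
If $q_s\ne-1$, then $H_s\cong F\times F$ is semisimple. So when no parameter is $-1$, every self-extension satisfies the hypothesis of Theorem \ref{T:main}, and splits.

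Suppose that $q_s=-1$. Let $T_t$ act on $F[\epsilon]$ as $-1+\epsilon$ if $t$ is conjugate to $s$, and as $-1$ otherwise. This respects the defining relations of $H$, and gives a non-split self-extension of a $1$-dimensional module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:minus}]
Let $E$ be a self-extension of $D$ over $H$, and let $s\in S_0$. The long exact sequence for the differential $T_s+1$ has a connecting map $\partial_s:N_s(D)\rightarrow N_s(D)$. It depends linearly on the class of $E$. It commutes with $C_s$, by naturality.

Now $H_s\cong F[x]/(x^2)$, with $x=T_s+1$. As an $H_s$-module, $D$ is the direct sum of a free module and a copy of $N_s(D)$ on which $x$ acts as zero. Free modules are both projective and injective. Hence the connecting map identifies $\Ext^1_{H_s}(D,D)$ with $\End_F(N_s(D))$. So $E$ splits over $H_s$ if $\partial_s=0$.

Suppose that $\partial_s=0$ for all $s\in S_0$. If $s,t\in S$ are conjugate in $W$, then $\sigma_s$ and $\sigma_t$ are conjugate in $B$. So $E$ splits over $H_t$ whenever $q_t=-1$. It splits over the remaining $H_t$, as these are semisimple. Theorem \ref{T:main} now shows that $E$ splits.
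\end{proof}

\begin{proof}[Proof of Theorem \ref{T:large}]
The two proofs above use the characteristic only through Theorem \ref{T:main}. That theorem says the following, for each $N\leq|W|$. Take parameters $q_s$ and $N\times N$ matrices $A_s,A_s'$ over $F$ such that:
\begin{enumerate}
\item the matrices $A_s+\epsilon A_s'$ satisfy the braid relations;
\item $(A_s-q_s)(A_s+1)=0$, and the products of the $A_s$ along reduced expressions span the full matrix algebra;
\item for each $s$ there is a matrix $Y_s$ with $A_s'=Y_sA_s-A_sY_s$.
\end{enumerate}
Then there is a single matrix $Y$ with $A_s'=YA_s-A_sY$ for all $s$. The conjunction of these statements is a first order sentence in the language of fields, depending only on $W$. It holds in all algebraically closed fields of characteristic $0$. By the Lefschetz principle, it holds in all algebraically closed fields of sufficiently large characteristic.
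\end{proof}

Now let $G$ be a finite group with a $BN$-pair, with Weyl group $W$ and Borel subgroup $G_0$. Set $q_s:=|G_0sG_0|/|G_0|$.

\begin{Corollary}\label{C:Lie}
Let $F$ have characteristic $p>p(W)$, where $p$ divides neither $|G_0|$ nor any $q_s+1$. Let $L$ be a simple $FG$-module with a non-zero $G_0$-fixed vector. Then $\Ext^1_{FG}(L,L)=0$.
\begin{proof}
Let $e$ be the idempotent that averages over $G_0$. Then $eFGe\cong H$, by \cite[\S8.4]{GeckPfeiffer}, and $eL$ is a simple $H$-module. Let $E$ be a self-extension of $L$. By Theorem \ref{T:large}, $eE$ has a simple submodule $M$ that maps onto $eL$. The submodule $FG\cdot M$ of $E$ maps onto $L$. It is proper, since $eFG\cdot M=M\ne eE$. So it is a complement to $L$ in $E$.
\end{proof}
\end{Corollary}

\section{Cohomology classes and meridians}

The varieties in this section are complex, with the classical topology, and sheaves are sheaves of ${\mathbb C}$-vector spaces. Let $Y$ be a smooth irreducible variety of dimension $d$, let $Z\subset Y$ be a closed subset of pure codimension $1$, and set $U:=Y\backslash Z$. A {\em meridian} of an irreducible component of $Z$ is the boundary of a small holomorphic disc that meets this component transversally, at a smooth point of $Z$.

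Let ${\mathcal L}$ be a local system on $U$. We say that $\xi\in H^1(U,{\mathcal L})$ {\em vanishes on} a loop $\gamma$ if $\gamma^*\xi=0$. Equivalently, $\xi$ restricts to zero on the subgroup of $\pi_1(U)$ generated by $\gamma$. This depends only on the free homotopy class of $\gamma$.

Let $\IC_Y({\mathcal L})$ be the intermediate extension to $Y$ of the perverse sheaf ${\mathcal L}[d]$, and set ${\mathcal I}_Y:=\IC_Y({\mathcal L})[-d]$. Thus ${\mathcal I}_Y$ restricts to ${\mathcal L}$ on $U$. The next lemma is well known; compare \cite[\S2]{EsnaultGroechenig}.

\begin{Lemma}\label{L:meridian}
A class in $H^1(U,{\mathcal L})$ lies in the image of ${\mathbb H}^1(Y,{\mathcal I}_Y)$ if and only if it vanishes on a meridian of each irreducible component of $Z$.
\begin{proof}
Let $Z'$ be the singular locus of $Z$, and set $Y^0:=Y\backslash Z'$. Write $i:Z'\rightarrow Y$ and $j:U\rightarrow Y^0$ for the inclusions.

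As $\IC_Y({\mathcal L})$ is an intermediate extension, $i^!\IC_Y({\mathcal L})$ lies in perverse degrees $\geq1$; see \cite[1.4.24]{BBD}. Now $\dim Z'\leq d-2$. So the cohomology sheaves of $i^!{\mathcal I}_Y$ lie in degrees $\geq1+d-(d-2)=3$. It follows that restriction is an isomorphism ${\mathbb H}^1(Y,{\mathcal I}_Y)\rightarrow{\mathbb H}^1(Y^0,{\mathcal I}_Y)$.

The complement of $U$ in $Y^0$ is a smooth divisor. So the restriction of ${\mathcal I}_Y$ to $Y^0$ is the sheaf $j_*{\mathcal L}$. The Leray spectral sequence gives an exact sequence
$$
0\rightarrow H^1(Y^0,j_*{\mathcal L})\rightarrow H^1(U,{\mathcal L})\rightarrow H^0(Y^0,R^1j_*{\mathcal L}).
$$
Here $R^1j_*{\mathcal L}$ is a local system on $Z\backslash Z'$. Its stalk at a point is the first cohomology of ${\mathcal L}$ on a meridian at that point. The connected components of $Z\backslash Z'$ correspond to the irreducible components of $Z$. A section of a local system on a connected space is zero if it is zero at one point, and the lemma follows.
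\end{proof}
\end{Lemma}

We use the decomposition theorem in the following form, which was conjectured by Kashiwara. An analytic proof is due to Sabbah \cite{Sabbah} and Mochizuki \cite{Mochizuki}. There is also an arithmetic proof by Drinfeld \cite{Drinfeld}, completed by \cite{BoeckleKhare} and \cite{Gaitsgory}.

\begin{Theorem}\label{T:decomposition}
Let $\pi:\widetilde Y\rightarrow Y$ be a morphism of smooth projective varieties and let ${\mathcal P}$ be a semisimple perverse sheaf on $\widetilde Y$. Then $R\pi_*{\mathcal P}$ is a direct sum of shifts of simple perverse sheaves.
\end{Theorem}

No assumption that ${\mathcal P}$ is unitary, or of geometric origin, is needed here. This is what allows us to treat arbitrary parameters.

\begin{Proposition}\label{P:curve}
Let $X$ be the complement in ${\mathbb C}^d$ of finitely many linear hyperplanes, and let ${\mathcal L}$ be a semisimple local system on $X$. Suppose that $\xi\in H^1(X,{\mathcal L})$ vanishes on a meridian of each of these hyperplanes, and on a meridian of the hyperplane at infinity in ${\mathbb P}^d$. Let $f:{\mathbb C}\rightarrow{\mathbb C}^d$ be a polynomial map with $f(t)\in X$ for all small $t\ne0$. Then $\xi$ vanishes on the loop $\theta\mapsto f(\rho e^{i\theta})$, for all small $\rho>0$.
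\begin{proof}
Set $U:=X\times{\mathbb C}^\times$ and $Y:={\mathbb P}^d\times{\mathbb P}^1$. Let ${\mathcal L}'$ and $\xi'$ be the pull-backs of ${\mathcal L}$ and $\xi$ to $U$. Then ${\mathcal L}'$ is semisimple, because $\pi_1(U)$ maps onto $\pi_1(X)$. Each component of $Y\backslash U$ has a meridian whose image in $X$ is either constant or one of the meridians in the hypothesis. So by Lemma \ref{L:meridian}, $\xi'$ is the restriction of a class in ${\mathbb H}^1(Y,{\mathcal I}_Y)$. Here ${\mathcal I}_Y$ is formed from ${\mathcal L}'$.

Let $\alpha$ be a linear form that defines one of the hyperplanes. The polynomial $\alpha(f(t))$ is non-zero. Choose an integer $N$ that exceeds its order of vanishing at $t=0$, for every such $\alpha$. Blow up $Y$ at the point $(f(0),0)$ of the graph of $f$. Then blow up the point over $t=0$ on the strict transform of this graph, and continue until $N$ blow-ups have been made. We get a morphism $\pi:\widetilde Y\rightarrow Y$ of smooth projective varieties, which is an isomorphism over $U$. We regard $U$ as an open subset of $\widetilde Y$. Its complement is a divisor.

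In the coordinates $(x-f(t),t)$ on ${\mathbb C}^d\times{\mathbb C}$, each blow-up has a chart in which the first $d$ coordinates are divided by $t$. So $\widetilde Y$ has a chart with coordinates $(u,t)\in{\mathbb C}^d\times{\mathbb C}$ in which
$$
\pi(u,t)=(f(t)+t^Nu,\,t).
$$
By the choice of $N$, each $\alpha(f(t)+t^Nu)$ is a power of $t$ times a polynomial that is non-zero at $(0,0)$. So near $(0,0)$, the complement of $U$ is the smooth divisor $t=0$. The loop $\theta\mapsto(0,\rho e^{i\theta})$ is therefore a meridian of a component of $\widetilde Y\backslash U$. Its image in $X$ is the loop in the statement.

We now apply Theorem \ref{T:decomposition} to the semisimple perverse sheaf $\IC_{\widetilde Y}({\mathcal L}')$. In a decomposition of its direct image, collect the summands whose support meets $U$. Their sum restricts to ${\mathcal L}'[d+1]$ on $U$, since $\pi$ is an isomorphism over $U$. Each of them is the intermediate extension of its restriction to $U$, as it is simple. So their sum is $\IC_Y({\mathcal L}')$. This provides a morphism
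$$
{\mathcal I}_Y\rightarrow R\pi_*{\mathcal I}_{\widetilde Y}
$$
which is the identity over $U$. Taking first cohomology, we see that $\xi'$ is the restriction of a class in ${\mathbb H}^1(\widetilde Y,{\mathcal I}_{\widetilde Y})$. By Lemma \ref{L:meridian}, applied to $\widetilde Y$, the class $\xi'$ vanishes on the meridian found in the previous paragraph.
\end{proof}
\end{Proposition}

\section{Products of full twists}\label{S:twists}

Let $V$ be the real reflection representation of $W$, of dimension $d=|S|$. We view the roots as linear forms on $V$. Let $\alpha_s$ be the simple roots and let $\omega_s\in V$ be the dual basis. The fundamental chamber ${\mathcal C}$ consists of the combinations of the $\omega_s$ with positive coefficients. Let $X$ be the complement in ${\mathbb C}\otimes V$ of the kernels of the roots. As ${\mathcal C}$ is contractible, we may use any of its points as base point.

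Brieskorn \cite{Brieskorn} identifies $B$ with $\pi_1(X/W)$. Then $P:=\pi_1(X)$ is the kernel of $B\rightarrow W$. We recall two standard properties of this identification; see \cite{Deligne} and \cite[\S2]{BMR}. First, a meridian of a reflecting hyperplane is conjugate in $B$ to $\sigma_s^{\pm2}$, for some $s\in S$. Secondly, the loop $\theta\mapsto e^{i\theta}b$ represents $z_S$, for $b\in{\mathcal C}$. So a meridian of the hyperplane at infinity represents $z_S^{\pm1}$.

Let $J\subseteq S$. Take $a=\sum_{s\not\in J}a_s\omega_s$ and $b=\sum_{s\in J}b_s\omega_s$, with all $a_s,b_s>0$. The roots that vanish at $a$ are those of $W_J$. So near $a$, the space $X$ is the product of a ball with the part near $0$ of the hyperplane complement for $W_J$. The resulting map from the Artin group of $W_J$ to $B$ sends $\sigma_s$ to $\sigma_s$. Applying the second property to $W_J$, we find that
\begin{equation}\label{E:zJ}
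\theta\mapsto a+\rho e^{i\theta}b\quad\mbox{represents $z_J$, for all small $\rho>0$.}
\end{equation}

\begin{Lemma}\label{L:loop}
Let $S\supseteq J_1\supseteq\ldots\supseteq J_r$. For $s\in S$, let $m(s)$ be the number of $k$ such that $s\in J_k$. Define
$$
f(t):=\sum_{s\in S}t^{m(s)}\omega_s.
$$
Then $f(t)\in X$ for all small $t\ne0$, and the loop $\theta\mapsto f(\rho e^{i\theta})$ represents $z_{J_1}\cdots z_{J_r}$, for all small $\rho>0$.
\begin{proof}
Note that $s\in J_k$ if and only if $k\leq m(s)$. Consider the polynomial map
$$
\phi(t_1,\ldots,t_r):=\sum_{s\in S}t_1t_2\cdots t_{m(s)}\,\omega_s.
$$
Let $\alpha=\sum n_s\alpha_s$ be a positive root, so that all $n_s\geq0$. Let $m$ be the least value of $m(s)$ with $n_s\ne0$. Then $\alpha(\phi(t_1,\ldots,t_r))$ is the product of $t_1\cdots t_m$ and a polynomial with constant term
$$
\sum_{m(s)=m}n_s>0.
$$
It follows that $\phi$ maps a product of $r$ small punctured discs into $X$. Points with positive real coordinates are mapped into ${\mathcal C}$.

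Fix small positive real values for all coordinates other than $t_k$. Then $\phi$ takes the form $a+t_kb$, where $a$ and $b$ are as in \eqref{E:zJ} with $J=J_k$. So $\phi$ sends the $k$-th coordinate loop to $z_{J_k}$. In a product of punctured discs, the diagonal loop is homotopic to the product of the coordinate loops. As $f(t)=\phi(t,\ldots,t)$, this proves the lemma.
\end{proof}
\end{Lemma}

\begin{Proposition}\label{P:twists}
Let $F={\mathbb C}$, and let $E$ be a self-extension of a simple $H$-module $D$. Suppose that $E$ splits over $\langle\sigma_s\rangle$, for each $s\in S$. Then $E$ splits over $\langle z_{J_1}\cdots z_{J_r}\rangle$, for each chain $S\supseteq J_1\supseteq\ldots\supseteq J_r$.
\begin{proof}
A theorem of Chevalley says that in characteristic $0$, a tensor product of finite dimensional semisimple representations of any group is semisimple. So $\End_{\mathbb C}(D)\cong D\otimes D^*$ is a semisimple $B$-module. By Clifford's theorem it is semisimple for the normal subgroup $P$. It therefore defines a semisimple local system ${\mathcal L}$ on $X$. Let
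$$
\xi\in H^1(P,\End_{\mathbb C}(D))=H^1(X,{\mathcal L})
$$
be the restriction of $\xi_E$.

By hypothesis and Lemma \ref{L:powers}, $E$ splits over each conjugate of $\langle\sigma_s^2\rangle$. So $\xi$ vanishes on the meridians of the reflecting hyperplanes. By Lemma \ref{L:twist}, it vanishes on a meridian of the hyperplane at infinity. The result now follows from Proposition \ref{P:curve}, applied to the map $f$ of Lemma \ref{L:loop}.
\end{proof}
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
The parameters and the matrices of the $\sigma_s$ on $E$ are defined over a finitely generated subfield of $F$, which embeds in ${\mathbb C}$. Extension of scalars has no effect on the absolute simplicity of $D$, or on the existence of a splitting over a subgroup. So we may assume that $F={\mathbb C}$.

By Lemma \ref{L:twist}, $E$ is an $H$-module. Let $w=w_C$ be one of the elements in Theorem \ref{T:good}, and let $m$ be its order. Part (2) of that theorem and Proposition \ref{P:twists} show that $E$ splits over $\langle\sigma_w^m\rangle$. By Lemma \ref{L:powers}, it splits over $\langle\sigma_w\rangle$. So the trace of $T_w$ on $E$ lies in ${\mathbb C}$, which means that $\tau_E(T_w)=0$. As this holds for every class $C$, part (1) of Theorem \ref{T:good} gives $\tau_E=0$. Lemma \ref{L:trace} completes the proof.
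\end{proof}

To illustrate the argument, let $W=\Sigma_6$ and take $w=s_1s_2s_3s_5$, of cycle type $(4,2)$. Then
$$
\sigma_w^4=z_{\{1,2,3,5\}}\,z_{\{5\}},\qquad
f(t)=t(\omega_1+\omega_2+\omega_3)+\omega_4+t^2\omega_5.
$$
Along this curve four of the six points collide at order $t$, while the other two collide at order $t^2$.

We can also see what goes wrong for the module \eqref{E:example} in characteristic $2$. Every full twist acts trivially on the self-extension $E$ constructed there. In particular $E$ splits over the group generated by $z_S=(\sigma_1\sigma_2\sigma_3)^4$. However $T_1T_2T_3$ has trace $\epsilon$ on $E$. So Lemma \ref{L:powers} fails, with $m=4$.

\section{Type $D$ in odd characteristic}\label{S:typeD}

In this section $F$ has characteristic different from $2$, and $q\ne0,-1$. We use the following results from \cite{BSW}. The Hecke algebra of $\Sigma_n$ with parameter $q$ has no non-split self-extensions of simple modules. The same is true of the cyclotomic KLR algebras of type $A^{(1)}_{e-1}$, when $e\geq3$ and the highest weight is a sum of distinct fundamental weights.

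Until the proof of Theorem \ref{T:typeD}, assume also that $q\ne1$. Let ${\mathcal H}_n$ be the affine Hecke algebra of ${\rm GL}_n$. It has generators $T_1,\ldots,T_{n-1}$ and commuting units $X_1,\ldots,X_n$, with $T_kX_kT_k=qX_{k+1}$. For an ${\mathcal H}_n$-module $M$, let $M[a_1,\ldots,a_m]$ be the simultaneous generalized eigenspace of $X_{n-m+1},\ldots,X_n$ for the eigenvalues $a_1,\ldots,a_m$. This is an ${\mathcal H}_{n-m}$-module, and it depends exactly on $M$. We abbreviate $r$ consecutive entries $a$ to $a^r$. Let $\varepsilon_a(M)$ be the largest $r$ such that $M[a^r]\ne0$. Call $a,b\in F^\times$ {\em unlinked} if $b\not\in\{a,qa,q^{-1}a\}$.

Let $D$ be a simple ${\mathcal H}_n$-module and set $r:=\varepsilon_a(D)$. The following facts are in \cite{GrojnowskiVazirani}; see also \cite[Chapters 4 and 5]{Kleshchev} for the degenerate case.
\begin{enumerate}
\item As a module for ${\mathcal H}_{n-r}\otimes{\mathcal H}_r$ we have $D[a^r]\cong e_aD\boxtimes K$. Here $e_aD$ denotes a simple ${\mathcal H}_{n-r}$-module, and $K$ is the unique simple ${\mathcal H}_r$-module on which each $X_k-a$ is nilpotent.
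\item The induced module $I:=(e_aD\boxtimes K){\uparrow^{{\mathcal H}_n}}$ has $D$ as a quotient, and all its other composition factors have $\varepsilon_a<r$. In particular $e_aD$ and $r$ determine $D$.
\item Each sequence of eigenvalues of $X_1,\ldots,X_n$ on $I$ is a shuffle of $a^r$ with such a sequence for $e_aD$. So $\varepsilon_b(I)\leq\varepsilon_b(e_aD)$, for $b\ne a$.
\end{enumerate}
In addition, interchanging two adjacent unlinked entries does not change the ${\mathcal H}_{n-m}$-module $M[a_1,\ldots,a_m]$, up to isomorphism. An isomorphism is given by the usual intertwining element.

\begin{Lemma}\label{L:commute}
Let $D$ be simple and let $a,b$ be unlinked. Then $\varepsilon_b(e_aD)=\varepsilon_b(D)$ and $e_be_aD\cong e_ae_bD$.
\begin{proof}
Set $r:=\varepsilon_a(D)$ and $k:=\varepsilon_b(e_aD)$. Then $D[a^r,b^k]\cong D[b^k,a^r]\ne0$, whence $\varepsilon_b(D)\geq k$. The opposite inequality follows from (2) and (3). By symmetry $\varepsilon_a(e_bD)=r$. Now (1) shows that $D[b^k,a^r]$ is a direct sum of copies of $e_be_aD$, and that $D[a^r,b^k]$ is a direct sum of copies of $e_ae_bD$.
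\end{proof}
\end{Lemma}

Part (i) of the next lemma is an analogue of the compatibility rule for $W$-graphs \cite{Stembridge}. Part (ii) is the kind of reduction used in \cite{GKM}.

\begin{Lemma}\label{L:descent}
Let $D$ and $D'$ be non-isomorphic simple ${\mathcal H}_n$-modules such that $\Ext^1(D,D')\ne0$.
\begin{itemize}
\item[(i)] If $\varepsilon_a(D)>\varepsilon_a(D')$, then $\varepsilon_b(D)\geq\varepsilon_b(D')$ whenever $a,b$ are unlinked.
\item[(ii)] If $\varepsilon_a(D)=\varepsilon_a(D')$, then $e_aD\not\cong e_aD'$ and $\Ext^1(e_aD,e_aD')\ne0$.
\end{itemize}
\begin{proof}
Take a non-split sequence $0\rightarrow D'\rightarrow E\rightarrow D\rightarrow0$ and set $r:=\varepsilon_a(D)$. Consider the sequence of ${\mathcal H}_{n-r}\otimes{\mathcal H}_r$-modules
\begin{equation}\label{E:restricted}
0\rightarrow D'[a^r]\rightarrow E[a^r]\rightarrow D[a^r]\rightarrow0.
\end{equation}
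If it splits, Frobenius reciprocity gives a map $I\rightarrow E$ whose image maps onto $D$. As $E$ is non-split, this map is surjective. So $D'$ is then a composition factor of $I$.

In case (i), the sequence \eqref{E:restricted} splits because its first term is zero. By (3) and Lemma \ref{L:commute}, we get $\varepsilon_b(D')\leq\varepsilon_b(e_aD)=\varepsilon_b(D)$.

In case (ii), fact (2) shows that $e_aD\not\cong e_aD'$, and that $D'$ is not a composition factor of $I$. So \eqref{E:restricted} does not split. By the K\"unneth formula, its class lies in $\Ext^1(e_aD,e_aD')\otimes\End(K)$. The result follows.
\end{proof}
\end{Lemma}

Let $M^\dagger$ be the twist of $M$ by the automorphism of ${\mathcal H}_n$ that fixes each $T_k$ and negates each $X_k$. So $\varepsilon_a(M^\dagger)=\varepsilon_{-a}(M)$, and $e_a(D^\dagger)\cong(e_{-a}D)^\dagger$ when $D$ is simple. Our assumptions on $F$ and $q$ ensure that $a$ and $-a$ are unlinked.

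\begin{Proposition}\label{P:dagger}
If $D$ is a simple ${\mathcal H}_n$-module and $D\not\cong D^\dagger$, then $\Ext^1(D,D^\dagger)=0$.
\begin{proof}
Let $D$ be a counterexample with $n$ minimal. Then $n>0$. Choose $a$ with $\varepsilon_a(D)>0$. After replacing $a$ by $-a$ if necessary, we may assume that $\varepsilon_a(D)\geq\varepsilon_{-a}(D)$.

If the inequality is strict, then $\varepsilon_a(D)>\varepsilon_a(D^\dagger)$ and $\varepsilon_{-a}(D)<\varepsilon_{-a}(D^\dagger)$. This contradicts Lemma \ref{L:descent}(i). So $\varepsilon_a$ and $\varepsilon_{-a}$ all take the same value on $D$ and $D^\dagger$. In view of Lemma \ref{L:commute}, we may apply Lemma \ref{L:descent}(ii) first with $a$ and then with $-a$. We find that $M:=e_{-a}e_aD$ and $M':=e_{-a}e_a(D^\dagger)$ are non-isomorphic, and that $\Ext^1(M,M')\ne0$. But $M'\cong(e_ae_{-a}D)^\dagger\cong M^\dagger$, by Lemma \ref{L:commute}. So $M$ is a smaller counterexample.
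\end{proof}
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T:typeD}]
Suppose first that $q\ne1$. Let $H'$ be the quotient of ${\mathcal H}_n$ by the relation $X_1^2=1$. This is the Hecke algebra of type $B_n$ with parameters $1$ and $q$.

We claim that $\Ext^1_{H'}(L,L)=0$ for every simple $H'$-module $L$. If $-1$ is a power of $q$, then $q$ has even order $e\geq4$. By \cite{BrundanKleshchev}, $H'$ is then a direct sum of cyclotomic KLR algebras of type $A^{(1)}_{e-1}$ with highest weight $\Lambda_0+\Lambda_{e/2}$. Otherwise, by \cite{DipperJames}, $H'$ is Morita equivalent to the direct sum over $k$ of the tensor products of the Hecke algebras of $\Sigma_k$ and $\Sigma_{n-k}$. In both cases the claim follows from \cite{BSW}, with the help of the K\"unneth formula in the second case.

The algebra $H$ is the subalgebra of $H'$ generated by $X_1T_1X_1,T_1,\ldots,T_{n-1}$. We have $H'=H\oplus HX_1$, and $\dagger$ acts as $1$ and $-1$ on the two summands. By Clifford theory, each simple $H$-module $D$ is a direct summand of $L{\downarrow_H}$, for some simple $H'$-module $L$. Moreover $L{\downarrow_H}{\uparrow^{H'}}\cong L\oplus L^\dagger$. So $\Ext^1_H(D,D)$ is a summand of
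$$
\Ext^1_H(L{\downarrow_H},L{\downarrow_H})\cong\Ext^1_{H'}(L,L)\oplus\Ext^1_{H'}(L^\dagger,L).
$$
The first term is zero by the claim. So is the second, if $L\cong L^\dagger$. If $L\not\cong L^\dagger$, then the second term embeds in the corresponding group for ${\mathcal H}_n$, which is zero by Proposition \ref{P:dagger}.

Finally let $q=1$, so that $H=FW$. Here $W=A\rtimes\Sigma_n$, where $A$ is an elementary abelian $2$-group. The stabilizer in $\Sigma_n$ of a character of $A$ has the form $\Sigma_k\times\Sigma_{n-k}$ or $\Sigma_k\wr\Sigma_2$. By Clifford theory, $FW$ is Morita equivalent to a direct sum of group algebras of such stabilizers. For $\Sigma_k\times\Sigma_{n-k}$ we apply \cite{BSW} and the K\"unneth formula. For $\Sigma_k\wr\Sigma_2$, restriction to the base group is injective on $\Ext^1$, as the index is $2$. A simple module restricts to $L\boxtimes L$, or to $(L\boxtimes L')\oplus(L'\boxtimes L)$, where $L$ and $L'$ are non-isomorphic simple $F\Sigma_k$-modules. By the K\"unneth formula and \cite{BSW}, neither module has a non-split self-extension.
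\end{proof}

\end{document}
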